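\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{warning}[subsection]{Warning}
\counterwithin{equation}{subsection}

\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\tilde{H}}

\begin{document}

\title[Thom classes and fundamental classes]{Short proofs for Thom classes and fundamental classes in $RO(C_2)$-graded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hazel constructed Thom classes for real $C_2$-vector bundles in $RO(C_2)$-graded Bredon cohomology with constant $\Z/2$ coefficients, proved a Thom isomorphism in a range of bidegrees, and showed that the resulting fundamental classes of submanifolds generate the cohomology of every $C_2$-surface. We give short proofs of these theorems. The Thom class is obtained directly as the unique lift of the singular Thom class, with no use of Borel cohomology. For surfaces, one long exact sequence replaces both the classification of $C_2$-surfaces and the computation of their cohomology. We also correct the formula for the restriction of the Thom class to the fixed set.
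\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much is now known about $RO(C_2)$-graded Bredon cohomology with constant $\Z/2$ coefficients. For example, the modules that can occur are described in \cite{M}, and the cohomology of all surfaces with an involution is computed in \cite{H2}. In \cite{H1} Hazel gave the theory a geometric side. She constructed Thom classes for real $C_2$-vector bundles, used them to define fundamental classes of submanifolds, and proved that these generate the cohomology of any $C_2$-surface. In this paper we reprove the main theorems of \cite{H1} by shorter and more elementary arguments.

There are two ideas. First, in the bidegree where a Thom class should live, the forgetful map to singular cohomology is injective, as one sees from the cells of the base. This produces the Thom class over free and nonfree bases at once, and it reduces the naturality and product formulas to their classical versions. Second, any class on a surface agrees with a fundamental class away from the fixed set. The difference is supported on the fixed set, where the Thom isomorphism describes it.

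\subsection{The cohomology of orbits}
Let $\R^{p,q}$ be the $p$-dimensional representation of $C_2$ containing $q$ copies of the sign representation, and let $S^{p,q}$ be its one-point compactification. We call $q$ the \emph{weight}. The corresponding Bredon cohomology group with $\underline{\Z/2}$-coefficients is written $H^{p,q}(X)$, and singular cohomology always has coefficients in $\Z/2$. The cohomology of a point is the commutative ring
\[
\M_2=\Z/2[\rho,\tau]\oplus \Z/2\left\{\tfrac{\theta}{\rho^a\tau^b} : a,b\geq 0\right\},
\]
where $|\rho|=(1,1)$, $|\tau|=(0,1)$, $|\theta|=(0,-2)$, and $\rho\theta=\tau\theta=0$. Put $A_r=\Z/2[\rho,\tau^{\pm1}]/(\rho^{r+1})$. The cohomology of the free orbit is $A_0$.

\subsection{The main theorems}
Let $\pi:E\to X$ be an $n$-dimensional real $C_2$-vector bundle over a finite $C_2$-CW complex, and let $E'$ be the complement of the zero section. Let $X_1,\dots,X_m$ be the components of $X^{C_2}$. Over $X_i$ the bundle splits as $E_i^+\oplus E_i^-$, where $C_2$ acts on the summands by $+1$ and $-1$. If $q_i$ is the rank of $E_i^-$, the fibers over $X_i$ are isomorphic to $\R^{n,q_i}$. Set
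\[
q=q(E)=\max\{q_1,\dots,q_m\},\qquad\text{with } q(E)=-\infty \text{ if $X$ is free.}
\]

\begin{theorem}\label{thom}
For every integer $t\geq q$ there is a unique class $u_{E,t}\in H^{n,t}(E,E')$ whose restriction over each orbit of $X$ is nonzero. When $X$ is nonfree, write $u_E=u_{E,q}$. These classes have the following properties.
\begin{enumerate}
\item[(i)] The class $u_{E,t}$ forgets to the singular Thom class, and $\tau u_{E,t}=u_{E,t+1}$.
\item[(ii)] If $X$ is nonfree, then $\M_2\cdot u_E\cong\Sigma^{n,q}\M_2$.
\item[(iii)] For a map $h:Y\to X$ of finite $C_2$-CW complexes, $h^*u_{E,t}=u_{h^*E,t}$. In particular $h^*u_E=\tau^{q-q(h^*E)}u_{h^*E}$ if $Y$ is nonfree.
\item[(iv)] If $X$ is nonfree, the restriction of $u_E$ to $E^{C_2}=\bigsqcup_i E_i^+$ is
\[
\sum_{i=1}^m\tau^{q-q_i}\Big(\sum_{k=0}^{q_i}\rho^{q_i-k}\tau^k w_k(E_i^-)\Big)u_{E_i^+},
\]
where $w_k(E_i^-)\in H^k_{sing}(X_i)=H^{k,0}(X_i)$ is the Stiefel--Whitney class.
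\item[(v)] The map $\phi=\pi^*(-)\smile u_{E,t}:H^{f,g}(X)\to H^{f+n,g+t}(E,E')$ is an isomorphism for $g\geq f$.
\item[(vi)] If $X$ is nonfree and $H^{*,*}(X)\cong(\bigoplus_{i=1}^c\Sigma^{k_i,\ell_i}\M_2)\oplus(\bigoplus_{j=1}^d\Sigma^{s_j,0}A_{r_j})$, then
\[
H^{*,*}(E,E')\cong\Big(\bigoplus_{i=1}^c\Sigma^{k_i+n,\ell_i'}\M_2\Big)\oplus\Big(\bigoplus_{j=1}^d\Sigma^{s_j+n,0}A_{r_j}\Big)
\]
for some weights with $0\leq\ell_i'\leq\ell_i+q$.
\item[(vii)] If $q_i=t$ for all $i$, then $\phi$ is an isomorphism in all bidegrees. In particular this holds for every $t$ when $X$ is free.
\end{enumerate}
\end{theorem}

This combines Theorems 1.12 and 1.14 of \cite{H1}, which treat the nonfree and free cases. (We use the statements and numbering of the arXiv version.) One item had to be changed.

\begin{warning}
The formula in \cite[Theorem 1.12(iv)]{H1} has only the terms with $k=0$, and in that form it is false. Let $E$ be the M\"obius bundle over a circle with trivial action, with $C_2$ acting on the fibers by $-1$. That formula says that $u_E$ restricts to $\rho$ on the zero section. But $\rho$ forgets to zero, whereas by (i) the restriction forgets to $w_1(E)\neq0$. The formula of \cite{H1} agrees with (iv) exactly when $w_k(E_i^-)=0$ for all $i$ and all $k>0$.
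\end{warning}

Now let $Y$ be a closed invariant submanifold of codimension $c$ in a $C_2$-manifold $X$, with normal bundle $N_Y$, and put $q(Y)=q(N_Y)$. The Thom classes of $N_Y$ give fundamental classes $[Y]_t\in H^{c,t}(X)$ for $t\geq q(Y)$. When $Y$ is nonfree we write $[Y]=[Y]_{q(Y)}$, and then $[Y]_t=\tau^{t-q(Y)}[Y]$. The next two results are Theorems 1.13, 1.15 and 1.16 of \cite{H1}.

\begin{theorem}\label{prod}
Let $Y$ and $Z$ be closed invariant submanifolds of $X$ that meet transversally. If $t\geq q(Y)$ and $s\geq q(Z)$, then $t+s\geq q(Y\cap Z)$ and
\[
[Y]_t\smile[Z]_s=[Y\cap Z]_{t+s}.
\]
In particular, if $Y\cap Z$ is nonfree, then $[Y]\smile[Z]=\tau^j[Y\cap Z]$, where the exponent $j=q(Y)+q(Z)-q(Y\cap Z)\geq0$ is determined by the bidegrees.
\end{theorem}

\begin{theorem}\label{surf}
Every closed $C_2$-surface $X$ has a finite collection of closed invariant submanifolds whose fundamental classes generate $H^{*,*}(X)$ as an $\M_2$-module.
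\end{theorem}

\begin{example}
The proof of Theorem \ref{surf} says which submanifolds to take. Let $X$ be the projective plane of $\R^{3,1}$, whose fixed set consists of a point $P$ and a circle $C$. Deleting a neighborhood of the fixed set and dividing by the action leaves an annulus. The nonzero classes in its cohomology are dual to the whole annulus and to an arc joining the two boundary circles. The preimages of these close up to $X$ itself and to a projective line $L$ through $P$. The generators are then $[X]$ and $[L]$, together with the classes $[P]$, $[C]$, $[z]$ coming from the fixed set, where $z$ is a point of $C$.
\end{example}

\subsection{Earlier work}
In \cite{H1} the Thom class is glued from two others, one in Borel cohomology and one over the fixed set, along an isotropy separation square. The range in (v) is found with the help of May's structure theorem \cite{M}, and (vi) is proved in an appendix. Theorem \ref{surf} is proved there by induction on the genus, using Dugger's classification by equivariant surgery \cite{D} and the modules computed in \cite{H2}. We know of no other proofs of the full statements. For bundles with the same representation over all fixed points, Thom isomorphisms also come from equivariant orientation theory; see \cite{CW}, \cite{BZ}, and \cite{BLMPT}. For general bundles there is a Thom isomorphism in the larger grading of Costenoble and Waner \cite{CW}.

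Our argument uses neither Borel cohomology nor \cite{D} and \cite{H2}. May's theorem enters only in (vi), which is a statement about his decomposition. Several of our ingredients are borrowed. Building a Thom class one piece of the base at a time is the classical method \cite[\S10]{MS}, and \cite{H1} applies it to bases with trivial action. Inverting $\tau$ to match the summands $A_r$ in (vi) is also taken from \cite{H1}. The inner sum in (iv) is the familiar expression for the Euler class of a tensor product with a line bundle. Separating an involution into its free part and a neighborhood of its fixed set goes back at least to Conner and Floyd \cite{CF}, and representing classes by submanifolds through transversality is due to Thom \cite{T}.

\subsection{Organization of the paper}
Section \ref{sec:back} lists the facts we need about Bredon cohomology. Theorems \ref{thom}, \ref{prod}, and \ref{surf} are proved in Sections \ref{sec:thom}, \ref{sec:fun}, and \ref{sec:surf}, respectively.

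\section{Background on Bredon cohomology}\label{sec:back}

\subsection{Coefficients and the forgetful map}
The following facts can be found in \cite[Sections 2--4]{M}. The forgetful map $\psi:H^{p,t}(X,A)\to H^p_{sing}(X,A)$ is natural and multiplicative, and it commutes with connecting maps and suspension isomorphisms. It satisfies $\psi(\tau)=1$ and $\psi(\rho)=0$. The class $\rho$ is the restriction of the generator of $\rH^{*,*}(S^{1,1})$ along $S^{0,0}\subset S^{1,1}$.

The classes $\theta/(\rho^a\tau^b)$ lie in bidegrees $(f,g)$ with $g\leq f-2$ and $g\leq-2$. So if $g\geq f-1$ or $g\geq0$, then
\begin{equation}\label{eq:point}
\M_2^{f,g}=\begin{cases}\Z/2\cdot\rho^f\tau^{g-f}&\text{if }0\leq f\leq g,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Every element of negative weight in $\M_2$ is killed by a power of $\tau$.

\begin{lemma}\label{trivfree}
Let $X$ be a finite $C_2$-CW complex.
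\begin{enumerate}
\item[(a)] If the action is trivial, then $\psi:H^{*,0}(X)\to H^*_{sing}(X)$ and the multiplication map $\M_2\otimes H^{*,0}(X)\to H^{*,*}(X)$ are isomorphisms.
\item[(b)] If the action is free, then $\tau$ acts invertibly on $H^{*,*}(X)$, and the quotient map induces an isomorphism $H^*_{sing}(X/C_2)=H^{*,0}(X/C_2)\to H^{*,0}(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each map is a map of cohomology theories and is an isomorphism on the one type of orbit that occurs. Induct on the number of cells.
\end{proof}

The next theorem is needed only for Theorem \ref{thom}(vi).

\begin{theorem}[{\cite[Theorem 5.1]{M}}]\label{may}
The cohomology of a finite $C_2$-CW complex is a finite direct sum of modules $\Sigma^{k,\ell}\M_2$ with $0\leq\ell\leq k$ and $\Sigma^{s,0}A_r$ with $s,r\geq0$.
\end{theorem}

Each of these summands has $\Z/2$ as its ring of degree-preserving endomorphisms. By the Krull--Schmidt theorem, the statement therefore also holds for the reduced cohomology of a pointed complex, which is a direct summand of the unreduced cohomology.

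\section{\texorpdfstring{$C_2$}{C2}-vector bundles and Thom classes}\label{sec:thom}

We write $X^E$ for the Thom space of $E$, so that $H^{*,*}(E,E')=\rH^{*,*}(X^E)$. Suppose $X$ is obtained from $A$ by attaching a cell $O\times D^k$, where $O$ is an orbit. By homotopy invariance of $C_2$-vector bundles \cite[Proposition 1.3]{Se}, the pullback of $E$ to this cell is $V\times D^k$ for a bundle $V\to O$ with $q(V)\leq q(E)$. Hence
\begin{equation}\label{eq:cell}
X^E/A^E\cong S^k\wedge O^V.
\end{equation}
This description of the cells also shows that $X^E$ has the homotopy type of a finite $C_2$-CW complex. We start with a single orbit.

\begin{lemma}\label{orbit}
Let $V$ be an $n$-dimensional bundle over an orbit $O$, and let $t\geq q(V)$.
\begin{enumerate}
\item[(a)] We have $\rH^{p,t}(O^V)=0$ for $p<n$. The group $\rH^{n,t}(O^V)$ has exactly one nonzero element, and this element forgets to the singular Thom class.
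\item[(b)] Multiplication by this element, $H^{f,g}(O)\to\rH^{f+n,g+t}(O^V)$, is bijective for $g\geq f$ and injective for $g=f-1$. It is bijective in all bidegrees if $O$ is free or $t=q(V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $O^V\cong O_+\wedge S^{n,e}$, where $e=q(V)$ if $O$ is a point and $e=0$ if $O$ is free. The suspension isomorphism identifies $\rH^{p,t}(O^V)$ with $H^{p-n,t-e}(O)$. The element in (a) corresponds to $\tau^{t-e}$, which forgets to $1$, and the map in (b) becomes multiplication by $\tau^{t-e}$. If $O$ is free, the claims are clear from $A_0=\Z/2[\tau^{\pm1}]$. If $O$ is a point, then $t-e\geq0$ and they can be read off from \eqref{eq:point}.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{lift}
For $t\geq q(E)$, the map $\psi:H^{n,t}(E,E')\to H^n_{sing}(E,E')$ is injective, and its image contains the singular Thom class $U$.
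\end{prop}
\begin{proof}
Let $T=X^E$, and let $T_k$ be the part of $T$ over the $k$-skeleton of $X$, with $T_{-1}$ the basepoint. The quotient $T_k/T_{k-1}$ is a wedge of spaces of the form \eqref{eq:cell}. By Lemma \ref{orbit}(a), the group $\rH^{p,t}(T_k/T_{k-1})$ vanishes for $p<n+k$, and $\psi$ is injective on it for $p=n+k$. The vanishing gives $\rH^{n,t}(T/T_0)=0$ and $\rH^{n+1,t}(T/T_1)=0$. So the long exact sequences of $(T,T_0)$ and $(T,T_1,T_0)$ yield an exact sequence
\[
0\longrightarrow\rH^{n,t}(T)\longrightarrow\rH^{n,t}(T_0)\overset{\delta}{\longrightarrow}\rH^{n+1,t}(T_1/T_0).
\]
The map $\psi$ is injective on the second and third groups, and hence on the first.

Let $v\in\rH^{n,t}(T_0)$ be the class that is nonzero on every wedge summand. Then $\psi(v)=U|_{T_0}$, so $\psi(\delta v)=\delta(U|_{T_0})=0$. Thus $\delta v=0$, and $v$ extends to a class $u\in\rH^{n,t}(T)$. The class $\psi(u)$ is nonzero on a fiber over each component of $X$, so it equals $U$.
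\end{proof}

\begin{proof}[Proof of Theorem \ref{thom}]
By Lemma \ref{orbit}(a), a class in $H^{n,t}(E,E')$ is nonzero over every orbit if and only if it forgets to a class that is nonzero on every fiber, that is, to $U$. Proposition \ref{lift} says that there is exactly one such class $u_{E,t}$.

\smallskip
\emph{Properties (i)--(iii).} The identities
\[
\tau u_{E,t}=u_{E,t+1},\qquad h^*u_{E,t}=u_{h^*E,t},\qquad u_{E,t}\smile u_{\bar E,s}=u_{E\oplus\bar E,t+s}
\]
hold because in each case both sides forget to the singular Thom class. Here $\bar E$ is a second bundle over $X$ and $s\geq q(\bar E)$. Note that $q(h^*E)\leq t$ and $q(E\oplus\bar E)\leq t+s$, so the right sides are defined. This proves (i) and (iii). Over a fixed point with fiber $\R^{n,q}$, the class $u_E$ restricts to the generator of the free module $\rH^{*,*}(S^{n,q})$, which proves (ii).

\smallskip
\emph{Property (iv).} By (iii) we may assume that $X$ is connected with trivial action. Then $u_E=u_{E^+}\smile u_{E^-}$ restricts on $E^+$ to $e(E^-)u_{E^+}$, where $e(E^-)$ is the restriction of $u_{E^-}$ to the zero section. If $E^-$ is a line bundle, then $e(E^-)$ lies in $H^{1,1}(X)=\Z/2\cdot\rho\oplus\tau H^1_{sing}(X)$. It restricts to $\rho$ at a point and forgets to $w_1(E^-)$, so it equals $\rho+\tau w_1(E^-)$. In general, pull back to the flag bundle of $E^-$, with trivial action. This is injective on singular cohomology, hence on $H^{*,*}$ by Lemma \ref{trivfree}(a). There $E^-$ splits into line bundles $L_1,\dots,L_q$, and
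\[
e(E^-)=\prod_{j=1}^q\big(\rho+\tau w_1(L_j)\big)=\sum_{k=0}^q\rho^{q-k}\tau^kw_k(E^-).
\]

\smallskip
\emph{Properties (v) and (vii).} We induct on the number of cells. Write $X=A\cup(O\times D^k)$. Multiplication by $u_{E,t}$ maps the exact sequence
\[
H^{f-1,g}(A)\to H^{f,g}(X,A)\to H^{f,g}(X)\to H^{f,g}(A)\to H^{f+1,g}(X,A)
\]
to the corresponding sequence for $(X^E,A^E)$. On the relative terms it is, by \eqref{eq:cell} and (iii), the $k$-fold suspension of the map in Lemma \ref{orbit}(b). If $g\geq f$, it is therefore bijective on the second term and injective on the fifth. It is bijective on the first and fourth by induction, so the five lemma gives (v). Under the hypothesis of (vii), it is bijective on the relative terms in all bidegrees, and the same induction applies.

\smallskip
\emph{Property (vi).} Decompose $\rH^{*,*}(X^E)$ by Theorem \ref{may}, and let $(k_i',\ell_i')$ be the bidegrees of the generators of its free summands. Thus $\ell_i'\geq0$. By (v) with $t=q$, inverting $\tau$ turns $\phi$ into an isomorphism of modules over $R=\Z/2[\rho,\tau^{\pm1}]$. The weight zero part of such a module is a graded module over the polynomial ring $\Z/2[\rho/\tau]$. Each summand $\Sigma^{k,\ell}\M_2$ contributes a free module of rank one, and each $\Sigma^{s,0}A_r$ contributes a cyclic module of length $r+1$ generated in degree $s$. Such decompositions over a polynomial ring in one variable are unique. So $\rH^{*,*}(X^E)$ has $c$ free summands, and its other summands are the $\Sigma^{s_j+n,0}A_{r_j}$.

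Let $(\phi_{ij})$ be the $c\times c$ matrix of homogeneous elements of $\M_2$ giving the components of $\phi$ between the free summands. Over $R$, it represents the isomorphism induced on the quotients by the torsion submodules. It is therefore invertible over $R/(\rho)=\Z/2[\tau^{\pm1}]$, and some term in the expansion of its determinant is nonzero there. Renumber the summands of the target so that this is the diagonal term. The only homogeneous elements of $\M_2$ with nonzero image in $\Z/2[\tau^{\pm1}]$ are the powers of $\tau$, so $\phi_{ii}=\tau^{d_i}$ with $d_i\geq0$. Comparing bidegrees gives $k_i'=k_i+n$ and $\ell_i'=\ell_i+q-d_i\leq\ell_i+q$.
\end{proof}

\section{Fundamental classes}\label{sec:fun}

Since we use normal bundles and transversality, manifolds and actions are taken to be smooth. For surfaces this is no restriction, as a locally linear involution of a surface can be smoothed. We allow $X$ to have a boundary. A \emph{submanifold} $Y$ is compact and invariant, satisfies $\partial Y=Y\cap\partial X$, and is transverse to $\partial X$. It is a finite $C_2$-CW complex \cite{I} and has an invariant tubular neighborhood \cite[Chapter VI]{Br}. Excision then gives
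\[
H^{*,*}(X,X-Y)\cong H^{*,*}(N_Y,N_Y').
\]
Let $c$ be the codimension of $Y$, and let $U_Y\in H^c_{sing}(X,X-Y)$ be the singular Thom class. Its image in $H^c_{sing}(X)$ is the classical fundamental class $[Y]_{sing}$.

\begin{definition}\label{fundef}
For $t\geq q(Y)$, let $[Y]_t^{rel}\in H^{c,t}(X,X-Y)$ be the class corresponding to $u_{N_Y,t}$. By Proposition \ref{lift}, it is the only class in this group that forgets to $U_Y$. Its image in $H^{c,t}(X)$ is the \textbf{fundamental class} $[Y]_t$.
\end{definition}

These are the classes defined in \cite{H1}. By Theorem \ref{thom}(i), they satisfy $\psi[Y]_t=[Y]_{sing}$ and $\tau[Y]_t=[Y]_{t+1}$.

\begin{lemma}\label{nat}
Let $h:\bar X\to X$ be a smooth equivariant map transverse to $Y$, and suppose $\bar Y=h^{-1}(Y)$ is a submanifold of $\bar X$. Then $h^*[Y]_t=[\bar Y]_t$ for $t\geq q(Y)$.
\end{lemma}
\begin{proof}
The bundle $N_{\bar Y}$ is the pullback of $N_Y$, so $q(\bar Y)\leq t$. The class $h^*[Y]_t^{rel}$ forgets to $h^*U_Y=U_{\bar Y}$, so it is $[\bar Y]_t^{rel}$.
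\end{proof}

\begin{proof}[Proof of Theorem \ref{prod}]
Let $W=Y\cap Z$. Then $N_W\cong N_Y|_W\oplus N_Z|_W$, so $q(W)\leq t+s$. The product $[Y]_t^{rel}\smile[Z]_s^{rel}\in H^{*,*}(X,X-W)$ forgets to $U_Y\smile U_Z=U_W$, so it is $[W]_{t+s}^{rel}$.
\end{proof}

\section{Fundamental classes for \texorpdfstring{$C_2$}{C2}-surfaces}\label{sec:surf}

We need one nonequivariant fact, with some control at the boundary.

\begin{lemma}\label{classical}
Let $Q$ be a compact surface and let $a\in H^p_{sing}(Q)$, where $0\leq p\leq2$. There is a submanifold $\Gamma_a$ of codimension $p$ with $[\Gamma_a]_{sing}=a$ that meets a boundary circle $B$ only if $a|_B\neq0$. When $p=1$, it can be chosen to meet each boundary circle at most once and to be a product in a given collar.
\end{lemma}
\begin{proof}
For $p=0$, take the components on which $a$ is nonzero. For $p=2$, take one point in each such component; these components have no boundary. For $p=1$, write $a=w_1(L)$ for a line bundle $L$. Over a boundary circle $B$, choose a section with no zeros if $a|_B=0$, and with one simple zero otherwise. Extend it constantly along the collar, and then to a section over $Q$ transverse to the zero section. Let $\Gamma_a$ be its zero set.
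\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
If the action on $X$ is trivial, the theorem follows from Lemmas \ref{trivfree}(a) and \ref{classical}. Splitting off the components with trivial action, we may assume that each component $F_i$ of $F=X^{C_2}$ is a point or a circle. The set $F$ may be empty.

Choose disjoint closed invariant tubular neighborhoods $D_i$ of the $F_i$. Each is a disk bundle on whose fibers $C_2$ acts by $-1$. Let $M$ be the complement of their interiors. It is a compact free $C_2$-surface and an equivariant deformation retract of $X-F$. Let $\kappa:M\to Q=M/C_2$ be the quotient map. The boundary circles of $Q$ are the spaces $B_i=\partial D_i/C_2$, and the radial direction gives them collars.

For each of the finitely many nonzero classes $a\in H^p_{sing}(Q)$, $0\leq p\leq 2$, choose $\Gamma_a$ as in Lemma \ref{classical}. Let $Y_a$ be the union of $\kappa^{-1}(\Gamma_a)$ with all radii of the $D_i$ that end on it. If $Y_a\cap D_i$ is nonempty, then either $p=0$ and it is all of $D_i$, or $p=1$ and it is a diameter of one fiber. So $Y_a$ is a closed submanifold of $X$ of codimension $p$. Put $\Gamma_0=Y_0=\emptyset$. Choose also a point $z_i$ on each $F_i$ that is a circle. We show that the fundamental classes of the $Y_a$, the $F_i$, and the $z_i$ generate $H^{*,*}(X)$.

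Let $x\in H^{p,t}(X)$. By Lemma \ref{trivfree}(b), there is a unique $a\in H^p_{sing}(Q)$ with
\[
x|_M=\tau^t\kappa^*a.
\]
We first check that $t\geq q(Y_a)$, so that $[Y_a]_t$ is defined. Suppose $Y_a$ contains a point $y\in F_i$. Then $a|_{B_i}\neq0$, so by Lemma \ref{trivfree}(b) no power of $\tau$ kills $x|_{\partial D_i}$. Hence no power of $\tau$ kills
\[
x|_{D_i}\in H^{*,*}(D_i)\cong\M_2\otimes H^*_{sing}(F_i),
\]
which forces $t\geq0$. If $F_i$ is a circle, this suffices, because the normal space of $Y_a$ at $y$ is zero or the tangent line of $F_i$, and so has weight $0$. If $F_i$ is a point, then $\M_2^{p,t}\neq0$, so $t\geq p$ by \eqref{eq:point}. This suffices because the normal space has dimension $p$.

Now apply Lemma \ref{nat} to the inclusion $M\subset X$ and to $\kappa$, giving $Q$ the trivial action. Since $\tau$ is invertible on $H^{*,*}(M)$, we get
\[
[Y_a]_t\big|_M=[\kappa^{-1}\Gamma_a]_t=\tau^t[\kappa^{-1}\Gamma_a]_0=\tau^t\kappa^*a=x|_M.
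\]
By the long exact sequence of the pair $(X,X-F)$, the difference $x-[Y_a]_t$ comes from
\[
H^{*,*}(X,X-F)\cong\bigoplus_iH^{*,*}(X,X-F_i).
\]

By Theorem \ref{thom}(vii), the $i$th summand is $\M_2\otimes H^*_{sing}(F_i)$ multiplied by the relative fundamental class of $F_i$. If $F_i$ is a point, this class generates the summand over $\M_2$. If $F_i$ is a circle, there is one further generator, the nonzero element of $H^{2,1}(X,X-F_i)\cong H^{1,0}(F_i)=\Z/2$. The class $[z_i]_1^{rel}$ maps to this group, and its image is nonzero because it maps on to $[z_i]_{sing}\neq0$ in $H^2_{sing}(X)$. So its image is the further generator. We conclude that $x-[Y_a]_t$ is an $\M_2$-linear combination of the classes $[F_i]$ and $[z_i]$.
\end{proof}

\end{document}
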